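\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[parfill]{parskip}
\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand\op[1]{\operatorname{#1}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\n{\mathfrak{n}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fc{\mathfrak{c}}
\newcommand\ft{\mathfrak{t}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\sym{\mathfrak{sym}}
\newcommand\e{\varepsilon}
\newcommand\La{\Lambda}
\newcommand\ot{\otimes}

\begin{document}

\title[The Symmetry Gap for Para-Complex Structures in 6D]
{A Short Proof of the Symmetry Gap for\\
Non-degenerate Para-Complex Structures in 6D}
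\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov and Winther proved that the two largest symmetry dimensions of an
almost product structure with non-degenerate Nijenhuis tensor in 6D are 14 and
10, that these are realized by homogeneous spaces of $G_2^*$ and $Sp(4,\R)$, and
that 9 symmetries already force open orbits. We give a short proof of these
results, local and global, that needs neither Lie algebra cohomology nor
computer algebra. The main observation is that one invertible element in the
isotropy makes a transitive symmetry algebra semi-simple of rank two. The
models are then read off from the root systems.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a smooth 6-dimensional manifold and $J$ a field of involutions of its
tangent spaces, with eigendistributions $\Delta_+$ and $\Delta_-$. The Nijenhuis
tensor of this almost product structure amounts to the pair of maps
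 $$
\Xi_\pm:\La^2\Delta_\pm\to\Delta_\mp,\qquad
\Xi_\pm(X,Y)=[X,Y]\bmod\Delta_\pm .
 $$
Following \cite{KW2}, we call $J$ a \emph{non-degenerate para-complex structure}
if the Nijenhuis tensor is surjective. Equivalently, $\Delta_\pm$ have rank 3 and
both maps $\Xi_\pm$ are bijective. We write $\sym(M,J)$ for the Lie algebra of
vector fields preserving $J$, and $\op{Aut}(M,J)$ for the automorphism group.
Throughout, $M$ is connected and $J$ is non-degenerate.

For a survey of para-complex geometry see \cite{CFG}. Symmetries of
non-degenerate almost complex structures in 6D were investigated in
\cite{K,AKW,KW1}, and the para-complex problem was solved by Kruglikov and
Winther \cite{KW2}. The three theorems below are theirs; our contribution is a
simpler proof. The first concerns maximal symmetry. Here $G_2^*$ is the
connected centre-free Lie group of the split exceptional algebra $\g_2^*$, and
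$SL_n=SL(n,\R)$.

\begin{theorem}\label{Thm1}
The dimension of $\sym(M,J)$ does not exceed $14$. If it equals $14$, then near
every point $J$ is equivalent to the homogeneous model $\g_2^*/\fsl_3$. If
$\op{Aut}(M,J)$ has dimension $14$, then this group is $G_2^*$ and
$M=G_2^*/SL_3$.
\end{theorem}

The second theorem describes the gap below this maximum and the submaximal model.

\begin{theorem}\label{Thm2}
Suppose that $\dim\sym(M,J)\neq14$, as is the case when $J$ is not locally
equivalent to the model of Theorem~\ref{Thm1}. Then $\dim\sym(M,J)\le10$. This
bound is sharp, and if it is attained, then near every point $J$ is equivalent
to the homogeneous model $\fsp(4,\R)/\gl_2$. Whenever $\op{Aut}(M,J)$ has
dimension $10$, its identity component $G$ is $Sp(4,\R)$ or $SO_+(2,3)$, and
$M=G/(SL_2\times\R)$.
\end{theorem}

Both models are strictly nearly para-K\"ahler, see Proposition~\ref{NK}. The last
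theorem deals with transitivity.

\begin{theorem}\label{Thm3}
If $d=\dim\sym(M,J)\ge9$, then $d\in\{9,10,14\}$ and the symmetry algebra is
transitive on an open dense set. Near each point of this set, $J$ is equivalent
to an invariant structure on a homogeneous space $G/H$ with $\dim G=d$ and
$\dim H=d-6$.
\end{theorem}

The only earlier proof known to us is that of \cite{KW2}. It tabulates the
subalgebras $\h\subset\fsl_3$ of dimension at least 4, computes for each of them
the cohomology $H^1(\h,\op{Hom}(\m,\h))$, where $\m$ is the isotropy module, and
solves the Jacobi identities case by case, using the reconstruction theory of
\cite{KW3}, \textsc{Maple} and Gr\"obner bases. Singular orbits are excluded by
a further case analysis.

We ask instead whether the isotropy contains an invertible matrix. If it does,
then every non-zero ideal of a transitive symmetry algebra is itself transitive,
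and so cannot be Abelian. The algebra is thus semi-simple of rank two, and the
numbers 10 and 14 appear as the dimensions of $C_2$ and $G_2$
(Section~\ref{S3}). If it does not, only two cases remain, and each has a short
geometric obstruction (Section~\ref{S4}). Singular orbits are ruled out all at
once by the Casimir element (Section~\ref{S5}).

Several ingredients are not new, although we prove them here. The reduction to
$\fsl_3$, the canonical metric and the root description of the models are in
\cite{KW2}; for the canonical tensors in the almost complex case see \cite{B,V}.
Proposition~\ref{dense} condenses the argument of \cite[\S7]{KW2}, and
\S\ref{S61} is close to \cite[\S\S4.3, 6.2]{KW2}. A non-trivial radical was
excluded directly in \cite{KW1} for the isotropy algebras $\mathfrak u(2)$ and
$\mathfrak u(1,1)$. Case (b) in Section~\ref{S4} combines the notion of an
epimorphic subgroup \cite{BB} with the idea of recovering the isotropy from jets
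at a point \cite{S}. Proposition~\ref{NK} is Gray's argument for 3-symmetric
spaces \cite{G}.

\section{The canonical metric and the isotropy}\label{S2}

\begin{prop}\label{metric}
The structure $J$ naturally determines a volume form $\psi$ on $\Delta_-$ and a
metric $g$ of signature $(3,3)$, for which $\Delta_\pm$ are null and
 \begin{equation}\label{gpsi}
g(\Xi_-(\xi,\xi'),\xi'')=\psi(\xi,\xi',\xi''),\qquad \xi,\xi',\xi''\in\Delta_-.
 \end{equation}
At any point $o$ we have $T_oM=V\oplus V^*$, where $V=\Delta_+|_o$ and
$V^*=\Delta_-|_o$. The automorphisms fixing $o$ embed into $SL(V)=SL_3$, and the
symmetries vanishing at $o$ embed into $\fsl_3$. In particular,
$\dim\sym(M,J)\le14$.
\end{prop}

\begin{proof}
For a 3-dimensional space $W$ there is a natural isomorphism
$\La^2\La^2W=W\ot\La^3W$. Hence $\Xi_+\circ\La^2\Xi_-$ is an isomorphism
$\Delta_-\ot\La^3\Delta_-\to\Delta_-$. Its determinant is a nowhere zero section
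of $(\La^3\Delta_-^*)^{\ot3}$, and we let $\psi$ be its unique real cube root.
As $\Xi_-$ is bijective, \eqref{gpsi} defines a non-degenerate pairing of
$\Delta_+$ with $\Delta_-$, and thus the metric $g$.

The linear maps of $T_oM$ preserving $J,g,\psi$ form the group $SL(V)$.
Automorphisms of $J$ are isometries and symmetries are Killing fields. On a
connected pseudo-Riemannian manifold both are determined by their 1-jets at one
point \cite[Ch.~3, 9]{O}.
\end{proof}

It follows that $\op{Aut}(M,J)$ is a Lie group, being closed in the isometry
group, and that a non-zero symmetry cannot vanish on an open set. We put
$\omega(X,Y)=g(X,JY)$.

From now on $\g$ is an arbitrary subalgebra of $\sym(M,J)$. For a point $o$, we
denote by $\h\subset\fsl_3$ the isotropy algebra of $\g$ and write $\m=T_oM$. We
call $\g$ \emph{transitive at $o$} if its values span $\m$, so that $\m=\g/\h$.
Recall that in this case the pair $(\g,\h)$ determines the action near $o$, that
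invariant tensor fields correspond to $\h$-invariant tensors on $\m$, and that
these fields are real analytic in suitable coordinates.

We will use non-degeneracy through the following lemma, which applies on any
open subset of $M$.

\begin{lem}\label{L1}
{\rm(i)} A closed form $\sigma$ of positive degree vanishes if its kernel
contains $\Delta_+$ or $\Delta_-$.

{\rm(ii)} A non-zero $J$-invariant distribution $D$ of constant rank that is
spanned by symmetries equals $TM$.
\end{lem}

\begin{proof}
(i) If the fields $X,Y$ lie in the kernel, then $L_X\sigma=0$ and so
$\iota_{[X,Y]}\sigma=L_X\iota_Y\sigma-\iota_YL_X\sigma=0$. But
$\Delta_\pm+[\Delta_\pm,\Delta_\pm]=TM$.

(ii) We have $D=D_+\oplus D_-$ with $D_\pm\subset\Delta_\pm$. Write a local
section of $D_+$ as $Y=\sum f_iX_i$, where the $X_i$ are symmetries lying in $D$.
For any section $Z$ of $\Delta_+$,
 $$
[Y,Z]=\sum f_i[X_i,Z]-\sum Z(f_i)X_i\in\Delta_++D.
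 $$
Thus $\Xi_+(D_+\wedge\Delta_+)\subset D_-$, and likewise
$\Xi_-(D_-\wedge\Delta_-)\subset D_+$. Say $D_+\ne0$. The first inclusion gives
$\op{rank}D_-\ge2$, so that $D_-\wedge\Delta_-=\La^2\Delta_-$. The second now
gives $D_+=\Delta_+$, and then the first gives $D_-=\Delta_-$.
\end{proof}

\section{Maximal and submaximal models}\label{S3}

\subsection{Description by roots}\label{S31}
Let $\ft\subset\fsl_3$ be the diagonal subalgebra and $\e_1,\e_2,\e_3$ its
coordinate functions, $\e_1+\e_2+\e_3=0$. The sets
 \begin{equation}\label{roots}
\{\pm\e_i\}\cup\{\e_i-\e_j: i\neq j\}\qquad\text{and}\qquad
\{\pm\e_i\}\cup\{\pm(\e_1-\e_2)\}
 \end{equation}
are root systems of types $G_2$ and $C_2$. The corresponding split Lie algebras
$\g_2^*$ and $\fsp(4,\R)$ have the $\Z_3$-grading
 \begin{equation}\label{grading}
\g=\h\oplus V\oplus V^*,\qquad
V=\bigoplus_i\g_{\e_i},\quad V^*=\bigoplus_i\g_{-\e_i}.
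 \end{equation}
Here $\h$ is the sum of $\ft$ and the remaining root spaces, so it is $\fsl_3$ or
$\gl_2$ respectively. The Killing form $B$ is non-degenerate on $\h$, and
$\h^\perp=V\oplus V^*$.

Let $J$ be the invariant structure equal to $+1$ on $V$ and to $-1$ on $V^*$. Up
to sign, the maps $\Xi_\pm$ are the brackets $\La^2V\to V^*$ and
$\La^2V^*\to V$. These are bijective, because $\e_i+\e_j=-\e_k$ is a root for
distinct $i,j,k$. So $J$ is non-degenerate. This defines the models
$\g_2^*/\fsl_3$ and $\fsp(4,\R)/\gl_2$.

\subsection{Isotropy with an invertible element}

\begin{prop}\label{main}
Let $\g$ be transitive at $o$, and let $\h\subset\fsl_3$ contain a matrix $A$
with $\det A\neq0$. Then $\g$ is semi-simple of dimension $8$, $10$ or $14$. In
the last two cases, $(\g,\h,J)$ near $o$ is one of the two models of
\S\ref{S31}.
\end{prop}

\begin{proof}
\emph{Semi-simplicity.} The eigenvalues $a_1,a_2,a_3$ of $A$ on $V$ are non-zero
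and add up to zero, so $a_i+a_j\ne0$ for all $i,j$. Thus $A$ has no common
eigenvalue on $V$ and $V^*$, and $J_o$ is a polynomial in $A|_\m$. Consequently
every $\h$-submodule of $\m$ is $J$-invariant.

Near $o$, a non-zero ideal of $\g$ spans a non-zero $\g$-invariant distribution.
By the above it is $J$-invariant, so by Lemma~\ref{L1}(ii) it is $TM$. If the
ideal were Abelian, six of its elements would form a coordinate frame. In this
frame $J$ would be constant, giving $\Xi_\pm=0$. Hence $\g$ has no non-zero
Abelian ideals, i.e.\ it is semi-simple.

\emph{Roots.} Let $A_s$ be the semi-simple part of $A$ in $\g$. Its centralizer
is the generalized kernel of $\op{ad}A$, and this lies in $\h$ since $A$ is
invertible on $\g/\h$. So a Cartan subalgebra $\fc\subset\g_\C$ containing $A_s$
lies in $\h_\C$. It acts on $V_\C$ faithfully and, in a suitable basis,
diagonally. Its weights $\pm\e_i$ on $\m_\C$ are six distinct roots of $\g_\C$,
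because root spaces are 1-dimensional. Therefore $\dim\fc\neq1$, and $\fc$ is
the whole diagonal subalgebra of $\fsl_3(\C)$.

It follows that $\h_\C$ is spanned by $\fc$ and some of the elementary matrices
$E_{ij}$. The set of roots of $\g_\C$ and its subset $\{\pm\e_i\}$ are both
symmetric, so $E_{ij}\in\h_\C$ implies $E_{ji}\in\h_\C$. Hence $\h_\C$ is $\fc$, a
block subalgebra $\gl_2(\C)$, or $\fsl_3(\C)$, and $\dim\g=8$, $10$ or $14$.

\emph{Real form.} If $\dim\g=14$, then $\h=\fsl_3$. If $\dim\g=10$, then $\h$ is
the centralizer of a real diagonalizable (over $\C$) matrix spanning its centre.
The eigenvalues $\lambda,\lambda,-2\lambda$ of this matrix must be real, so
$\h=\gl_2$ in a real basis. In both cases $\h$ contains the real diagonal
subalgebra $\ft$. From its weights on $\h$ and $\m$ we see that $\ft$ is a
splitting Cartan subalgebra of $\g$, that the roots are given by \eqref{roots},
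and that $\h$ and $J_o$ are given by \eqref{grading}.

Finally, an isomorphism between the root systems of two split semi-simple Lie
algebras is induced by an isomorphism of the algebras \cite[Ch.~VIII, \S4]{Bo}.
It matches the root spaces, and so identifies $(\g,\h,J)$ with the model.
\end{proof}

\section{Isotropy without invertible elements}\label{S4}

\subsection{Subalgebras of singular matrices}
Let $e_1,e_2,e_3$ be a basis of $V$, with dual basis $e^1,e^2,e^3$, and let
$\n=\langle E_{12},E_{13},E_{23}\rangle$.

\begin{lem}\label{L2}
Let $\h\subset\fsl(V)$ be a subalgebra of dimension at least $4$ on which the
determinant vanishes identically. Up to a change of basis and the interchange of
$V$ and $V^*$, one of the following holds:

{\rm(a)} $\h\,e_1=0$ and $\h\supset\n\oplus\R\op{diag}(0,1,-1)$;

{\rm(b)} $\h=\n\oplus\R\op{diag}(1,0,-1)$.
\end{lem}

\begin{proof}
Suppose $V$ is irreducible. Then $\h$ is reductive, and its centre consists of
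scalars because $\dim V$ is odd. So $\h$ is semi-simple, and has rank 2 as
$\dim\h\ge4$. Then $\h_\C$ contains a Cartan subalgebra of $\fsl_3(\C)$, on
which the determinant does not vanish. This is a contradiction.

Passing to $V^*$ if needed, we may thus assume that $\h$ preserves $\R e_1$. Let
$\bar A\in\gl_2$ be the matrix induced by $A\in\h$ on $V/\R e_1$. The kernel of
$A\mapsto\bar A$ lies in $\fa=\langle E_{12},E_{13}\rangle$, so the image
$\bar\h$ has dimension at least 2, and $\fa\subset\h$ in the case of equality.
Since $\det A=-\op{tr}\bar A\cdot\det\bar A$, one of the polynomials $\op{tr}$
and $\det$ vanishes on $\bar\h$.

If the trace vanishes, then $\h\,e_1=0$, and $\bar\h$ is $\fsl_2$ or its Borel
subalgebra. For $\bar\h=\fsl_2$ the intersection $\h\cap\fa$ is a non-zero
$\fsl_2$-submodule of $\fa$, so again $\fa\subset\h$. We obtain (a).

Otherwise $\bar\h$ is a null subspace for the non-degenerate quadratic form
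$\det$ on $\gl_2$. Hence it is a plane, consisting of all matrices that kill a
given line or of all matrices with image in a given line. Take this line to be
spanned by $e_2$. The first option gives (b). The second gives
$\h=\n\oplus\R\op{diag}(1,-1,0)$, which is (a) for $V^*$.
\end{proof}

\subsection{Exclusion of the two cases}

\begin{prop}\label{invertible}
If $\g$ is transitive at $o$ and $\dim\g\ge10$, then $\h$ contains an invertible
matrix.
\end{prop}

\begin{proof}
Assume the contrary. Replacing $J$ by $-J$ interchanges $V$ and $V^*$, so we are
in one of the cases of Lemma~\ref{L2}. We work in a small connected
neighbourhood of $o$.

\emph{Case} (a). The covector $g(e_1,\cdot)$ extends to a $\g$-invariant 1-form
$\eta\neq0$ that vanishes on $\Delta_+$. The 2-form $d\eta$ is also invariant.
As an $\h$-module,
 $$
\La^2\m^*=\La^2V^*\oplus\op{End}(V)\oplus\La^2V,\qquad \La^2V\simeq V^*.
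 $$
The $\n$-invariants in $V^*$ and $\op{End}(V)$ are $\langle e^3\rangle$ and
$\langle\mathbf 1,E_{13}\rangle$, and $\op{diag}(0,1,-1)$ acts with eigenvalue 1
on both $e^3$ and $E_{13}$. So the only $\h$-invariants in the last two summands
are the multiples of $\omega$. Hence
 $$
d\eta=\sigma+c\,\omega,
 $$
where $c$ is a constant and the kernel of $\sigma$ contains $\Delta_-$.
Differentiate this equation and restrict it to $\Delta_-$. There $d\sigma$
vanishes, while \eqref{gpsi} gives
 $$
d\omega(\xi,\xi',\xi'')=-\sum_{\rm cyclic}\omega([\xi,\xi'],\xi'')
=3\,\psi(\xi,\xi',\xi'').
 $$
Thus $c=0$ and $\sigma$ is closed. Lemma~\ref{L1}(i) yields $\sigma=0$. Now
$\eta$ is closed, and the same lemma yields $\eta=0$, a contradiction.

\emph{Case} (b). Put $t=\op{diag}(1,0,-1)=[E_{13},E_{31}]$. In a
finite-dimensional $\fsl_3$-module, a vector killed by $E_{13}$ and $t$ is killed
by $E_{31}$, by the representation theory of $\fsl_2$. Since $\n$ and $E_{31}$
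generate $\fsl_3$, every $\h$-invariant tensor on $\m$ is $\fsl_3$-invariant.

In normal coordinates of $g$ at $o$, the Killing fields from $\h$ are linear and
$J$ is analytic. The Taylor coefficients $J_k\in S^k\m^*\ot\op{End}(\m)$ of $J$
are therefore invariant under $\h$, and so under $\fsl_3$. Hence all linear
fields from $\fsl_3$ preserve $J$ near $o$. By Proposition~\ref{main}, the full
symmetry algebra of our neighbourhood is $\g_2^*$, and $\g$ is a 10-dimensional
subalgebra of it.

But this is impossible. The element $t$ is diagonalizable on $\g\subset\g_2^*$,
with eigenvalues $0,1,1,2$ on $\h$ and $-1,-1,0,0,1,1$ on $\m$. Its centralizer
in $\g$ is 3-dimensional with non-zero centre, hence solvable. Adding the
eigenspaces with positive eigenvalues, we get a solvable subalgebra of $\g$ of
dimension 8, which is the dimension of a Borel subalgebra of $G_2$. Thus $\g_\C$
is parabolic, and its dimension is 8, 9 or 14.
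\end{proof}

\section{Transitivity of the symmetry algebra}\label{S5}

Let $U\subset M$ be the open set of points at which $\g$ is transitive.

\subsection{Open orbits}

\begin{prop}\label{dense}
If $\dim\g\ge9$, then $U$ is dense.
\end{prop}

\begin{proof}
Otherwise, on some open set $\g$ spans an involutive distribution of constant
rank at most 5. Locally it has a first integral $f$ with $df$ nowhere zero. By
Lemma~\ref{L1}(i), neither of the restrictions $df|_{\Delta_\pm}$ vanishes on an
open set, so at some point $o$ both are non-zero. The form $df$ is
$\g$-invariant, whence $\h$ kills a non-zero covector and a non-zero vector of
$V$. The stabilizer of such a pair in $\fsl_3$ is conjugate to $\fsl_2$ if the
covector is non-zero on the vector, and to $\n$ otherwise. Thus $\dim\g\le5+3$.
\end{proof}

\subsection{Absence of singular orbits}

\begin{prop}\label{everywhere}
If $\dim\g\ge10$, then $U=M$, and near every point $(\g,\h,J)$ is one of the two
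models of \S\ref{S31}.
\end{prop}

\begin{proof}
The set $U$ is non-empty by Proposition~\ref{dense}, and at its points the claim
holds by Propositions \ref{invertible} and~\ref{main}. In particular $\g$ is
semi-simple. Take bases $X_i$ and $X^i$ of $\g$ that are dual with respect to
$B$. The Casimir element $C=\sum X_i\ot X^i$ is a $\g$-invariant tensor field on
all of $M$. Using $g$, view it as an endomorphism of $TM$ and let $F=\det C$.

At a point of $U$ the tensor $C$ is inverse to the non-degenerate form
$B|_{\h^\perp}$, so $F\ne0$. At any other point the values of $\g$ span a proper
subspace, so $F=0$. Being invariant, $F$ is constant on each component of $U$.
By continuity of $F$ such a component is closed in $M$, and so equals $M$.
\end{proof}

The symmetry dimension of the model $\fsp(4,\R)/\gl_2$ is exactly 10, even
locally. Indeed, otherwise $\fsp(4,\R)$ would lie in $\g_2^*$ and contain $\ft$
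together with the root spaces $\g_{\pm\e_i}$, which generate $\g_2^*$.

Taking $\g=\sym(M,J)$, we have now proved the local statements of Theorems
\ref{Thm1} and~\ref{Thm2}.

\section{The global models and their geometry}\label{S6}

\subsection{Uniqueness}\label{S61}
Each of the two models has a simply-connected realization $M_0=G_0/H_0$.

For $G_0=G_2^*$ we use a classical fact, see \cite{Ka}: this group acts
transitively on the quadric
$\{x_4^2+\dots+x_7^2=1+x_1^2+x_2^2+x_3^2\}\simeq\mathbb S^3\times\R^3$ in
$\R^{3,4}$, with stabilizer $H_0=SL_3$ and isotropy representation $V\oplus V^*$.

For $G_0=Sp(4,\R)$, split $\R^4$ into two symplectic planes $P_1\oplus P_2$ and
let
 $$
H_0=Sp(P_1)\times\{\op{diag}(e^s,e^{-s})\}\simeq SL_2\times\R.
 $$
This agrees with \eqref{grading}: if the roots are written as
$\pm2a,\pm2b,\pm a\pm b$, then $\e_1=b+a$, $\e_2=b-a$, $\e_3=-2b$. The space
$G_0/Sp(P_1)$ consists of the pairs of vectors with symplectic product 1. It is
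an affine bundle over $\R^4\setminus\{0\}$, hence simply-connected, and so is its
quotient $M_0$ by the connected group $\R$.

Now let $G=\op{Aut}(M,J)_0$ have dimension 10 or 14. By
Proposition~\ref{everywhere}, applied to its Lie algebra, all orbits of $G$ are
open. So $M$ is homogeneous, with the same data $(\g,\h,J)$ as one of the spaces
$M_0$. Consequently $M_0$ is its universal cover, and $M=M_0/\Gamma$ for a group
$\Gamma$ of automorphisms of $J$ commuting with $G_0$.

Let $G_0=G_2^*$. This group is transitive on $M_0$, and its stabilizer $SL_3$ is
already the largest one permitted by Proposition~\ref{metric}. Hence
$\op{Aut}(M_0,J)=G_2^*$. The centre of this group is trivial, so $\Gamma=1$. This
completes the proof of Theorem~\ref{Thm1}.

Let $G_0=Sp(4,\R)$. An element of $\Gamma$ has the form $xH_0\mapsto xnH_0$,
where $n$ normalizes $H_0$ and $\op{Ad}_nV=V$. Such an $n$ preserves $P_1$ and
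$P_2$, which are the image and the kernel of $[\h,\h]$, and on $P_2$ it is
diagonal or anti-diagonal. In the latter case it sends $b$ to $-b$ and so
interchanges $V$ and $V^*$. Therefore $n\in\pm H_0$, and
$\Gamma\subset\{\pm\mathbf 1\}$. Note that $-\mathbf 1\notin H_0$. If $\Gamma$ is
trivial, then $G=Sp(4,\R)$ acts effectively on $M=M_0$. If not, then
$G=Sp(4,\R)/\{\pm\mathbf 1\}=SO_+(2,3)$, with stabilizer
$\pm H_0/\{\pm\mathbf 1\}\simeq H_0$. This completes the proof of
Theorem~\ref{Thm2}.

\subsection{The nearly para-K\"ahler property}
A triple $(g,J,\omega)$ is strictly nearly para-K\"ahler if $\nabla\omega$ is a
non-zero 3-form, where $\nabla$ is the Levi-Civita connection.

\begin{prop}\label{NK}
In both models the canonical triple $(g,J,\omega)$ is strictly nearly
para-K\"ahler.
\end{prop}

\begin{proof}
Identify $\m$ with $\h^\perp$. The spaces $V$ and $V^*$ are null for $B$, and
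$B([\xi,\xi'],\xi'')$ is a volume form on $V^*$. Comparing with \eqref{gpsi}, we
see that $g$ is a multiple of $B|_\m$. So the metric is naturally reductive, and
$\nabla$ acts on invariant tensors through the operators
$\frac12[X,\cdot]_\m$ \cite[Ch.~X]{KN}. The $\Z_3$-grading gives
$[X,JY]_\m=-J[X,Y]_\m$, whence
 $$
(\nabla_XJ)Y=\tfrac12\bigl([X,JY]_\m-J[X,Y]_\m\bigr)=-J[X,Y]_\m.
 $$
This is non-zero and skew-symmetric in $X,Y$, as required.
\end{proof}

\section{The homogeneous model in the case $\dim\g=9$}\label{S7}

By Propositions \ref{dense} and~\ref{everywhere}, only one point of
Theorem~\ref{Thm3} is left: the local action at $o\in U$ must come from a genuine
homogeneous space. Let $G$ be the simply-connected group with Lie algebra $\g$,
and $H$ the connected subgroup with Lie algebra $\h$. We have to show that $H$ is
closed. By Malcev's theorem \cite[Ch.~XVI]{H}, a connected Lie subgroup is
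closed if it contains the closure of each of its one-parameter subgroups.

If a one-parameter subgroup of $H$ is not closed, its closure is a compact torus
$T$ of dimension at least 2. This torus preserves $\h$ and acts on $\m=\g/\h$
through $SL_3$, where compact tori have dimension at most 1. So some circle in
$T$ acts trivially on $\m$. It then acts trivially on $\h\subset\op{End}(\m)$
and, being compact, on $\g$. Thus the circle is central and lies in the radical
of $G$. But this radical is a simply-connected solvable group, and contains no
circles.

Hence $H$ is closed, and $J_o$ defines an invariant structure on $G/H$ that is
equivalent to $J$ near $o$. This completes the proof of Theorem~\ref{Thm3}.

\begin{thebibliography}{KW3}
\footnotesize

\bibitem[AKW]{AKW}
D.\,V. Alekseevsky, B.\,S. Kruglikov, H. Winther, {\it Homogeneous almost complex
structures in dimension 6 with semi-simple isotropy\/}, Ann. Glob. Anal. Geom.
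{\bf 46}, 361--387 (2014)

\bibitem[BB]{BB}
F. Bien, A. Borel, {\it Sous-groupes \'epimorphiques des groupes lin\'eaires
alg\'ebriques I\/}, C. R. Acad. Sci. Paris S\'er. I {\bf 315}, 649--653 (1992)

\bibitem[Bo]{Bo}
N. Bourbaki, {\it Lie groups and Lie algebras, Chapters 7--9\/}, Springer (2005)

\bibitem[B]{B}
R.\,L. Bryant, {\it On the geometry of almost complex 6-manifolds\/}, Asian J.
Math. {\bf 10}, 561--605 (2006)

\bibitem[CFG]{CFG}
V. Cruceanu, P. Fortuny, P.\,M. Gadea, {\it A survey on paracomplex geometry\/},
Rocky Mountain J. Math. {\bf 26}, 83--115 (1996)

\bibitem[G]{G}
A. Gray, {\it Riemannian manifolds with geodesic symmetries of order 3\/},
J. Differential Geom. {\bf 7}, 343--369 (1972)

\bibitem[H]{H}
G. Hochschild, {\it The structure of Lie groups\/}, Holden-Day (1965)

\bibitem[Ka]{Ka}
I. Kath, {\it $G^*_{2(2)}$-structures on pseudo-Riemannian manifolds\/},
J. Geom. Phys. {\bf 27}, 155--177 (1998)

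\bibitem[KN]{KN}
S. Kobayashi, K. Nomizu, {\it Foundations of differential geometry II\/},
Interscience (1969)

\bibitem[K]{K}
B. Kruglikov, {\it Symmetries of almost complex structures and pseudoholomorphic
foliations\/}, Internat. J. Math. {\bf 25}, 1450079 (2014)

\bibitem[KW1]{KW1}
B. Kruglikov, H. Winther, {\it Almost complex structures in 6D with
non-degenerate Nijenhuis tensors and large symmetry groups\/}, Ann. Glob. Anal.
Geom. {\bf 50}, 297--314 (2016)

\bibitem[KW2]{KW2}
B. Kruglikov, H. Winther, {\it Non-degenerate para-complex structures in 6D with
large symmetry groups\/}, Ann. Glob. Anal. Geom. {\bf 52}, 341--362 (2017);
arXiv:1611.05767

\bibitem[KW3]{KW3}
B. Kruglikov, H. Winther, {\it Reconstruction from representations: Jacobi via
cohomology\/}, arXiv:1611.05334

\bibitem[O]{O}
B. O'Neill, {\it Semi-Riemannian geometry with applications to relativity\/},
Academic Press (1983)

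\bibitem[S]{S}
I.\,M. Singer, {\it Infinitesimally homogeneous spaces\/}, Comm. Pure Appl. Math.
{\bf 13}, 685--697 (1960)

\bibitem[V]{V}
M. Verbitsky, {\it An intrinsic volume functional on almost complex 6-manifolds
and nearly K\"ahler geometry\/}, Pacific J. Math. {\bf 235}, 323--344 (2008)

\end{thebibliography}
\end{document}
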